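\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cD}{\overline{\mathbb D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\MIN}{MIN}
\DeclareMathOperator{\MAX}{MAX}

\begin{document}

\title[Paulsen's constant in dimension two]{Paulsen's constant of a two-dimensional space measures its distance from the spaces with a unique operator space structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha(X)$ be the completely bounded norm of the identity from $\MIN(X)$ to $\MAX(X)$. Let $\mathcal E$ consist of $\ell_\infty^2$, $\ell_1^2$ and Ray's circular-arc spaces. We prove that there is an absolute constant $C$ such that
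$\alpha(X)\le d(X,\mathcal E)\le\alpha(X)^C$
for every two-dimensional complex normed space $X$, where $d$ is the Banach--Mazur distance. Matrices of size $2\times2$ suffice for the second inequality. For two-dimensional subspaces of $\ell_\infty^n$ this gives $\log\alpha(X)\ge cn^{-2}\log d(X,\ell_\infty^2)$, with the best possible order in $n$. For $n=3$ it determines $\alpha(X)-1$ up to a constant factor.
\end{abstract}
\maketitle

\section{Introduction}

This paper continues the work of Gupta, Mal, Misra and Ray \cite{GMMR} on Paulsen's constant
\[
\alpha(X)=\|\mathrm{id}:\MIN(X)\to\MAX(X)\|_{cb},
\]
which equals $1$ exactly when the complex normed space $X$ has a unique operator space structure. They proved that $\alpha(X)>1$ for every two-dimensional subspace of $\ell_\infty^3$ not isometric to $\ell_\infty^2$. Up to isometry these subspaces are the spaces $E_{r,s}$ with norm
\[
\max\{|z_1|,|z_2|,|rz_1+sz_2|\},\qquad 0<r,s\le1,\quad r+s>1 .
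\]
Their argument gives no estimate for $\alpha(X)-1$. Earlier two-dimensional spaces with $\alpha>1$ were found among the subspaces of $\mathcal M_2$ \cite{MPV} and through failure of the $2$-summing property \cite{AFJS,BM}. In dimension at least three $\alpha$ is bounded away from $1$. This follows by compactness from Paulsen's bound $\alpha(X)\ge\frac12\sqrt{\dim X}$ \cite{P92} and the strict inequality in \cite[Chapter~3]{Pisier}.

In the other direction, Ray \cite{Ray} showed that $\alpha(E_\theta)=1$ for the spaces
\[
E_\theta=\operatorname{span}\{1,\zeta\}\subset C(\{e^{it}:|t|\le\theta\}),\qquad 0<\theta<\pi .
\]
Put $E_0=\ell_\infty^2$ and $E_\pi=\ell_1^2$, which also have $\alpha=1$, and let $\mathcal E=\{E_\theta:0\le\theta\le\pi\}$.

We determine $\alpha(X)-1$, up to an absolute constant factor, for every two-dimensional space. Let $\alpha_2(X)$ be the norm of the identity from $\mathcal M_2(\MIN(X))$ to $\mathcal M_2(\MAX(X))$, and let $d(X,\mathcal E)$ be the Banach--Mazur distance from $X$ to $\mathcal E$. Theorem~\ref{thm:main} states that
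\begin{equation}\label{eq:main}
\alpha_2(X)\le\alpha(X)\le d(X,\mathcal E)\le\alpha_2(X)^C
\end{equation}
with an absolute constant $C$. Since $d(X,\mathcal E)\le2$, the three numbers $\alpha_2(X)-1$, $\alpha(X)-1$ and $d(X,\mathcal E)-1$ are comparable. The case $\alpha(X)=1$ shows that Ray's list is complete. In general, \eqref{eq:main} says that this classification is stable with a linear rate, and the middle inequality shows that no better rate is possible. For two-dimensional subspaces of $\ell_\infty^n$ we deduce
\[
cn^{-2}\log d(X,\ell_\infty^2)\le\log\alpha(X)\le\log d(X,\ell_\infty^2).
\]
In particular, the theorem of \cite{GMMR} becomes
\[
c\,(r+s-1)\le\alpha(E_{r,s})-1\le r+s-1 .
\]

As in \cite{GMMR}, we dilate contractive pairs of matrices and use vectors on which they attain their norm. Here the dilations are only approximate, and the point is to keep the errors linear. Suppose that $\alpha_2(X)<1+\eta$. We first find coordinates, on $X$ or on $X^*$, in which the unit ball lies in the bidisc and contains three well separated points $(1,\zeta)$, $|\zeta|=1$, up to an error $O(\eta)$. We then find an arc of such points whose endpoints are in the ball, again up to $O(\eta)$. Finally, for any point of that arc we construct a contractive pair of $2\times2$ matrices whose dilations must put mass near that point. Applied to both $X$ and $X^*$, this determines the norm up to $O(\eta)$.

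The first step uses compactness, and we do not compute $C$. The exact value of $\alpha(E_{r,s})$ remains open.

Section~2 collects the tools. Section~3 finds the coordinates and the arc. Section~4 contains the construction that fills an arc. Section~5 proves the main theorem and its corollaries.

\section{Preliminaries}

We write $B_X$ for the closed unit ball of $X=(\C^2,\|\cdot\|)$. Functionals act by $\psi(z)=\psi_1z_1+\psi_2z_2$, and $e_1^*,e_2^*$ are the coordinate functionals. For $\zeta\in\T$ put
\[
x_\zeta=(1,\zeta),\qquad \psi(\zeta)=\psi(x_\zeta)=\psi_1+\psi_2\zeta .
\]
The positive constants $c$, $C$, and those implicit in $O(\cdot)$ and $\asymp$, may change from line to line. They depend only on the constant $K\ge1$ in the relevant hypotheses. The number $\eta>0$ is always small in terms of $K$.

\subsection{Contractive pairs and their dilations}
For a pair $V=(V_1,V_2)$ of operators $\mathcal H\to\mathcal K$, put $V(\psi)=\psi_1V_1+\psi_2V_2$. We call $V$ \emph{contractive} if $\|V(\psi)\|\le1$ for all $\psi\in B_{X^*}$. By the Schmidt decomposition,
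\[
\alpha_2(X)=\sup\|V_1\otimes P_1+V_2\otimes P_2\|,
\]
where $V$ and $P$ run over pairs of $2\times2$ matrices defining contractions on $X^*$ and on $X$ respectively. Hence $\alpha_2(X)=\alpha_2(X^*)$. Also $\alpha(X)\le d(X,Y)\alpha(Y)$, and likewise for $\alpha_2$.

We use Paulsen's factorization theorem \cite{P96}, \cite[Chapter~14]{P02}: a matrix over $X$ has norm less than $1$ in $\MAX(X)$ if and only if it can be written as $A\diag(y_1,\dots,y_N)B$, with $y_j\in B_X$ and scalar matrices $A,B$ of norm less than $1$. The inequality in the next lemma is an approximate form of an argument in the proof of \cite[Theorem~4.3]{GMMR}.

\begin{lem}\label{lem:dil}
Let $\alpha_2(X)<1+\eta$, and let $V$ be a contractive pair with $\dim\mathcal H,\dim\mathcal K\le2$. There are a finite set $\Omega$, a function $z:\Omega\to B_X$, and isometries $J:\mathcal H\to\ell_2(\Omega)$ and $J':\mathcal K\to\ell_2(\Omega)$ such that
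\[
V(\psi)=(1+\eta)J'^*\psi(z)J .
\]
Here $\psi(z)$ acts by multiplication. Writing $\int$ for summation over $\Omega$, we have, for $\psi\in B_{X^*}$ and $h\in\mathcal H$,
\begin{equation}\label{eq:basic}
\|\psi(z)Jh-J'V(\psi)h\|^2+\int(1-|\psi(z)|^2)|Jh|^2\le\|h\|^2-\|V(\psi)h\|^2+2\eta\|h\|^2 .
\end{equation}
\end{lem}

\begin{proof}
The factorization theorem gives the representation with contractions $J,J'$. Adding points at which $z=0$, we extend them to isometries. The left side of \eqref{eq:basic} equals $\|h\|^2+\|k\|^2-2\|k\|^2/(1+\eta)$, where $k=V(\psi)h$.
\end{proof}

The case $\dim\mathcal H=1$ is the approximate $2$-summing property. If $H$ is a positive semidefinite Hermitian form on $X^*$ with $H\le1$ on $B_{X^*}$, write $H(\psi)=\|V(\psi)1\|^2$. The lemma gives a probability measure $\mu$ on $B_X$ such that
\begin{equation}\label{eq:2sum}
H(\psi)\le(1+\eta)^2\int|\psi(z)|^2\,d\mu(z),\qquad\psi\in X^* .
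\end{equation}

\subsection{The spaces $E_\theta$}
Let $0<\theta<\pi$. Besides $\alpha(E_\theta)=1$, Ray \cite[Theorems~1 and~6]{Ray} proves that the map $1\mapsto A$, $\zeta\mapsto B$ is contractive on $E_\theta$ if and only if
\begin{equation}\label{eq:ray}
\|A-\tau B\|^2\le1+\tau^2-2\tau\cos\theta\qquad\text{for all }\tau\ge0 .
\end{equation}

\begin{lem}\label{lem:dual}
Let $\Gamma\subset\T$ be a closed arc of length $2\pi-2\eps$, $0<\eps<\pi$, with endpoints $\zeta_\pm$. Let $\Gamma^*$ be the set of functionals with $|\psi(\zeta_\pm)|=1$ and $|\psi|\le1$ on $\Gamma$, taken modulo unimodular scalars.
\begin{enumerate}
\item[(i)] The map $\psi\mapsto\psi(\zeta_+)/\psi(\zeta_-)$ identifies $\Gamma^*$ with an arc of length $2\eps$. Its endpoints are $e_1^*$ and $e_2^*$.
\item[(ii)] The absolutely convex hull of $\{x_\zeta:\zeta\in\Gamma\}$ is $\{z:|\psi(z)|\le1\text{ for all }\psi\in\Gamma^*\}$. The space with this unit ball is isometric to $E_{\pi-\eps}^*$ and to $E_\eps$.
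\end{enumerate}
\end{lem}

\begin{proof}
Rotate so that $\zeta_\pm=e^{\pm i\eps}$ and $-1\in\Gamma$. Up to a unimodular factor, a functional with $|\psi(\zeta_\pm)|=1$ satisfies $\psi(\zeta_\pm)=e^{\pm it}$ for some $0\le t<\pi$. Then
\begin{equation}\label{eq:param}
\psi=\frac{(\sin(\eps-t),\,\sin t)}{\sin\eps},\qquad|\psi(\zeta)|^2-1=2\psi_1\psi_2(\re\zeta-\cos\eps).
\end{equation}
So $\psi\in\Gamma^*$ exactly when $0\le t\le\eps$, which proves (i). These are the functionals $(1,\tau)/|1+\tau e^{i\eps}|$, $0\le\tau\le\infty$.

After a change of sign of $z_2$, the hull in (ii) is the unit ball of $E_{\pi-\eps}^*$. The equality in (ii) is therefore the scalar case of \eqref{eq:ray}. By (i), the norm $\max_{\Gamma^*}|\psi(z)|$, written in the basis $x_{\zeta_\pm}$, is that of $E_\eps$.
\end{proof}

For $\eps<\pi/2$ the ball in (ii) lies in the bidisc and contains $(1,\lambda)$ whenever $|\lambda|\le\cos\eps$. Thus $d(E_\eps,\ell_\infty^2)\le1/\cos\eps$, and
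\begin{equation}\label{eq:near}
\log d(E_\theta,\ell_\infty^2)\le C\theta^2,\qquad0\le\theta\le\pi .
\end{equation}
It follows that $\mathcal E$ is compact and closed under duality.

\subsection{Standard position}
For $z$ in the closed bidisc and $\lambda\in\C$, put
\[
a=1-|z_1|^2,\quad b=1-|z_2|^2,\quad w=\bar z_1z_2,\qquad
H_\lambda(\psi)=|\psi_1|^2+|\psi_2|^2+2\re(\lambda\bar\psi_1\psi_2).
\]
Then $H_w(\psi)=|\psi(z)|^2+a|\psi_1|^2+b|\psi_2|^2$.

We say that $X$ is in \emph{standard position} if $\|z\|_\infty\le\|z\|\le K\|z\|_\infty$ for all $z$. In that case define
\[
m(\lambda)=\max_{\psi\in B_{X^*}}H_\lambda(\psi)-1,\qquad\lambda\in\cD .
\]
This function is nonnegative, convex and $C$-Lipschitz, and $m(\zeta)=\|x_\zeta\|^2-1$ on $\T$. For $z\in B_X$ we have
\begin{equation}\label{eq:defect}
m(w)\le C(a+b),\qquad\dist(w,\T)\le a+b .
\end{equation}
By \emph{truncation at level $t>0$} we mean replacing the norm by $\max\{\|z\|_\infty,(1+t)^{-1/2}\|z\|\}$. This preserves standard position, changes the norm by a factor at most $1+t$, and replaces $m$ by $(m-t)_+/(1+t)$.

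\begin{lem}\label{lem:measure}
Let $X$ be in standard position with $\alpha_2(X)<1+\eta$. Let $\lambda\in\cD$ and $\kappa=m(\lambda)+\eta$. There is a probability measure $\rho$ on $\T$ with
\[
\int m\,d\rho=O(\kappa),\qquad\int\zeta\,d\rho=\lambda+O(\kappa).
\]
\end{lem}

\begin{proof}
By \eqref{eq:2sum}, the form $(1+C\kappa)\int|\psi(z)|^2d\mu-H_\lambda(\psi)$ is positive semidefinite for some $\mu$. Its diagonal entries are nonnegative, so $\int(a+b)\,d\mu=O(\kappa)$. They are also at most $C\kappa$, so the off-diagonal entry is $O(\kappa)$. Thus $\int w\,d\mu=\lambda+O(\kappa)$. Move each $w$ to a nearest point of $\T$ and use \eqref{eq:defect}.
\end{proof}

\section{Faces of the unit ball}

We first choose coordinates. Let $H$ be a Hermitian form that is at most $1$ on a unit ball. A \emph{contact point} of $H$ is a point of that ball where $H=1$, counted modulo unimodular scalars.

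\begin{prop}\label{prop:coords}
Let $X_n$ be two-dimensional spaces with $\alpha_2(X_n)\to1$. After passing to a subsequence, and possibly replacing every $X_n$ by its dual, there is a constant $K$ with the following property. Each $X_n$ can be put in standard position so that
\begin{equation}\label{eq:parab}
m(\lambda)\le K|\lambda-\lambda_1|^2\quad\text{on }\cD,\qquad\text{for some }\lambda_1\text{ with }|\lambda_1|\le1-1/K .
\end{equation}
The point $\lambda_1$ may depend on $n$.
\end{prop}

\begin{proof}
Constants in this proof do not depend on $n$. We may assume that the norms of $X_n$ converge to the norm of a space $X$, and then $\alpha_2(X)=1$.

\emph{A form with two contact points.} By John's theorem there is a positive definite form $H$ on $X^*$, at most $1$ on $B_{X^*}$, whose contact points span $X^*$. Suppose that it has three distinct contact points $\phi^1,\phi^2,\phi^3$. Letting $\eta\to0$ in \eqref{eq:2sum}, we get $H(\psi)\le\int|\psi(z)|^2d\mu$ for a probability measure $\mu$ on $B_X$. This measure is carried by
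\[
S=\{z\in B_X:|\phi^1(z)|=|\phi^2(z)|=|\phi^3(z)|=1\},
\]
and $S$ spans $X$ because $H$ is definite. The forms $|\phi^j|^2$ are linearly independent, so the matrices $zz^*$, $z\in S$, lie on a real affine line. The determinant is a nonzero polynomial of degree at most two on this line. Hence $S$ has exactly two points modulo scalars. But $S$ is the contact set of the definite form $\frac13\sum|\phi^j|^2$ on $X$.

Passing to duals if necessary, we may therefore assume that some definite form $H$ on $X^*$ has exactly two contact points. Take these as $e_1^*,e_2^*$. Then $H=H_{\lambda_0}$ with $|\lambda_0|<1$.

\emph{Two concave functions.} Write $(h_1,h_2,\lambda)$ for the form $h_1|\psi_1|^2+h_2|\psi_2|^2+2\re(\lambda\bar\psi_1\psi_2)$. Let $\mathcal C_n$ be the convex set of forms that are at most $1$ on $B_{X_n^*}$, and let $U$ be the closed disc of radius $r$ about $\lambda_0$. For $\lambda\in U$, choose $F(\lambda)=(h_1,h_2,\lambda)\in\mathcal C_n$ with $h_1+h_2$ maximal.

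On $\mathcal C_n$ we have $h_i\le1+o(1)$, and $(1-t,1-t,\lambda)\in\mathcal C_n$ for some $t=O(r)+o(1)$. So $F(\lambda)=H+O(r)+o(1)$. Fix $r$ small. For large $n$ the forms $F(\lambda)$ are uniformly definite, and all their contact points lie within $1/10$ of $\T e_1^*\cup\T e_2^*$.

By maximality, $(1,1)$ lies in the convex cone generated by the vectors $(|\psi_1|^2,|\psi_2|^2)$, where $\psi$ is a contact point of $F(\lambda)$. Hence there are contact points near both $e_1^*$ and $e_2^*$, and the cone contains $(2,1)$ and $(1,2)$. So $F(\lambda)$ also maximizes $2h_1+h_2$ and $h_1+2h_2$ among the forms in $\mathcal C_n$ with off-diagonal entry $\lambda$. These two maxima, $g_1(\lambda)$ and $g_2(\lambda)$, are bounded concave functions on $U$.

\emph{A touching paraboloid.} For a large constant $M$, the function $g_1+g_2+M|\lambda-\lambda_0|^2$ attains its minimum over $U$ at a point $\lambda'$ with $|\lambda'-\lambda_0|\le r/2$. Thus $g_1+g_2\ge G-M|\lambda-\lambda'|^2$ for an affine function $G$, with equality at $\lambda'$. Let $G_i\ge g_i$ be supporting affine functions at $\lambda'$. Their slopes are bounded. Necessarily $G_1+G_2=G$, so
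\[
0\le G_i-g_i\le M|\lambda-\lambda'|^2\quad\text{on }U .
\]
Solving for $h_1,h_2$ gives a real-affine family of forms $A(\lambda)$, with bounded slope and off-diagonal entry $\lambda$, such that $F(\lambda)=A(\lambda)+O(|\lambda-\lambda'|^2)$ on $U$. Therefore
\begin{equation}\label{eq:A}
A(\lambda)\le1+C|\lambda-\lambda'|^2\quad\text{on }B_{X_n^*}.
\end{equation}
As the slope is bounded, this holds for all $\lambda\in\C$ after increasing $C$.

Take contact points of $A(\lambda')=F(\lambda')$ near $e_1^*$ and $e_2^*$ as new coordinate functionals. This puts $X_n$ in standard position. At each of these two functionals, $A(\lambda)$ is affine in $\lambda$ and equals $1$ at $\lambda'$. By \eqref{eq:A} it is identically $1$. So in the new coordinates $A(\lambda)=H_{\nu(\lambda)}$, where $\nu$ is real-affine and $|\lambda-\lambda'|\le C|\nu(\lambda)-\nu(\lambda')|$. In particular $\nu$ is onto. Now \eqref{eq:A} gives \eqref{eq:parab} with $\lambda_1=\nu(\lambda')$, and $|\lambda_1|\le1-c$ because $A(\lambda')$ is uniformly definite.
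\end{proof}

\begin{lem}\label{lem:three}
Let $X$ be in standard position, with $\alpha_2(X)<1+\eta$, and assume \eqref{eq:parab}. Then $m=O(\eta)$ at three points of $\T$ whose mutual distances are at least $c$.
\end{lem}

\begin{proof}
Put $t=1/K$ and $Y=\left(\begin{smallmatrix}\lambda_1&t\\0&\lambda_1\end{smallmatrix}\right)$. Since $Y$ is a contraction, there are isometries $W_1,W_2$ on $\C^2$, with values in a common Hilbert space, such that $W_1^*W_2=Y$. For $\psi\in B_{X^*}$ and a unit vector $k$,
\[
\|W(\psi)k\|^2=H_{\langle Yk,k\rangle}(\psi)\le1+Kt^2|k_2|^2\le|k_1|^2+4|k_2|^2 .
\]
Hence $V=PW\diag(1,\frac12)$ is contractive, where $P$ projects onto the span of $W_1e_1$ and $W_2e_1$.

Apply Lemma~\ref{lem:dil}, and put $u=Je_1$, $v=Je_2$. By \eqref{eq:basic}, $\int(a+b)|u|^2\le4\eta$ and $z_iu=J'W_ie_1+O(\sqrt\eta)$. It follows that
\[
\langle z_jv,z_iu\rangle=\tfrac12\langle W_je_2,W_ie_1\rangle+O(\sqrt\eta).
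\]
Thus $\langle wv,u\rangle=t/2+O(\sqrt\eta)$ and $\langle\bar wv,u\rangle=O(\sqrt\eta)$, while $\langle v,u\rangle=0$. For $\omega\in\T$ and $\tau\in\mathbb R$, the Cauchy--Schwarz inequality gives
\[
\int|\re(\omega w)-\tau|^2|u|^2\ge t^2/25 .
\]
Let $S$ be the set of values of $w$ at the points where $a+b\le1000\eta/t^2$. The other points have $|u|^2$-mass at most $t^2/250$. So $S$ does not lie within $t/10$ of any line meeting $\cD$. Hence $S$ contains three points at mutual distances at least $t/10$. Move them to $\T$ and use \eqref{eq:defect}.
\end{proof}

We say that $X$ \emph{has a triangle} if it is in standard position and $m$ vanishes at three points of $\T$ at mutual distances at least $1/K$. Then $m$ vanishes on their convex hull $T$.

\begin{lem}\label{lem:error}
Suppose that $X$ has a triangle and $\alpha_2(X)<1+\eta$. After truncation at a level $O(\eta)$, the set $Q=\{\lambda\in\cD:m(\lambda)=0\}$ satisfies
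\begin{equation}\label{eq:error}
\dist(\lambda,Q)\le Cm(\lambda),\qquad\lambda\in\cD .
\end{equation}
\end{lem}

\begin{proof}
We first show, before truncating, that for each $\lambda\in\cD$ there is $\lambda'\in\cD$ with
\begin{equation}\label{eq:error0}
m(\lambda')\le C_1\eta,\qquad|\lambda-\lambda'|\le C_1(m(\lambda)+\eta).
\end{equation}
By Lemma~\ref{lem:measure} and convexity, it suffices to do this for $\lambda=\zeta\in\T$. We may assume that $\kappa=m(\zeta)+\eta$ is small, since otherwise any $\lambda'\in T$ will do.

Choose a vertex $\xi$ of $T$ such that the segment $[\xi,\zeta]$ meets the opposite side. Then $|\zeta-\xi|\ge c$. There is a constant $p\in(0,\frac12)$, depending only on $K$, such that $\xi+t(\zeta-\xi)\in T$ for $0\le t\le2p$. Put
\[
W=(I,\diag(\zeta,\xi)),\qquad h=(\sqrt p,\sqrt{1-p}).
\]
For $\psi\in B_{X^*}$ and a unit vector $k$,
\[
\|W(\psi)k\|^2\le1+m\bigl(\xi+|k_1|^2(\zeta-\xi)\bigr)\le1+Mm(\zeta)\|k-\langle k,h\rangle h\|^2
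\]
with a constant $M$. Indeed, the value of $m$ here is at most $m(\zeta)$, and it vanishes unless $|k_1|^2>2p$. So $V=WD$ is contractive, where
\[
D=hh^*+(1+Mm(\zeta))^{-1/2}(I-hh^*).
\]

Apply Lemma~\ref{lem:dil}. Since $Dh=h$, \eqref{eq:basic} gives $\int(a+b)|Jh|^2\le4\eta$. Since $D=I+O(\kappa)$, we also have $J'^*z_iJ=W_i+O(\kappa)$ and $(I-J'J'^*)z_iJ=O(\sqrt\kappa)$. Hence
\[
J^*wJ=\diag(\zeta,\xi)+O(\kappa).
\]
Put $v_j=Je_j$. As $|w|\le1$, it follows that $\|(w-\zeta)v_1\|^2$ and $\|(w-\xi)v_2\|^2$ are $O(\kappa)$. Let $\chi$ be the indicator of $\{|w-\zeta|\le|w-\xi|\}$ and put $f=p^{-1/2}\chi Jh$. Then $f=v_1+O(\sqrt\kappa)$, and expanding $|f|^2$ gives
\[
\int(w-\zeta)|f|^2=O(\kappa),\qquad\int(a+b)|f|^2=O(\eta),\qquad\|f\|\ge\tfrac12 .
\]
By \eqref{eq:defect}, the point $\lambda'=\|f\|^{-2}\int w|f|^2$ satisfies \eqref{eq:error0}.

Now truncate at level $2C_1\eta$. Suppose that $m(\lambda)=2C_1\eta+\mu$ before truncation, with $\mu>0$. By convexity, the point
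\[
\lambda+\frac{\mu}{\mu+C_1\eta}(\lambda'-\lambda)
\]
has $m\le2C_1\eta$. Its distance from $\lambda$ is $O(\mu)$, which proves \eqref{eq:error}.
\end{proof}

We shall repeatedly use the following identity. If $|\phi(\zeta_\pm)|=1$ at two distinct points $\zeta_\pm\in\T$, then
\begin{equation}\label{eq:roots}
\bigl|1-|\phi(\zeta)|^2\bigr|=|\phi_1\phi_2|\,|\zeta-\zeta_+|\,|\zeta-\zeta_-|,\qquad\zeta\in\T .
\end{equation}
This holds because $\zeta(1-|\phi(\zeta)|^2)$ agrees on $\T$ with a polynomial of degree at most two that vanishes at $\zeta_\pm$.

\begin{prop}\label{prop:arc}
Suppose that $X$ has a triangle, that $\alpha_2(X)<1+\eta$, and that \eqref{eq:error} holds with constant $K$. Then either $m=O(\eta)$ on $\T$, or there is $\phi\in B_{X^*}$ with the following properties.
\begin{enumerate}
\item[(i)] $|\phi_1\phi_2|\ge c$, and $\Gamma=\{\zeta\in\T:|\phi(\zeta)|\le1\}$ is an arc of length $2\pi-2\eps\ge c$, with $\eps>0$.
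\item[(ii)] $m\le C\eps^2$ on $\T$, and $m=O(\eta)$ at the endpoints $\zeta_\pm$ of $\Gamma$.
\item[(iii)] Either $\eps\ge c$, or $\eps\le\pi/3$ and $m(\lambda)=0$ for $|\lambda|\le\cos\eps$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume $Q\ne\cD$. Let $\lambda_*$ be a point of $\partial Q$ of least modulus, so that $|\lambda_*|<1$. Choose $\lambda_k\in\cD\setminus Q$ tending to $\lambda_*$, and $\psi^k\in B_{X^*}$ attaining $m(\lambda_k)$. The affine function $\lambda\mapsto H_\lambda(\psi^k)-1$ is nonpositive on $Q$. By \eqref{eq:error} its slope $2|\psi^k_1\psi^k_2|$ is at least $1/K$. Let $\phi$ be a limit point of the $\psi^k$. The line $\{\lambda:H_\lambda(\phi)=1\}$ supports $Q$ at $\lambda_*$ and meets $\T$ at two points $\zeta_\pm$. The arc $\Gamma$ contains the vertices of $T$. This proves (i) and shows that $|\zeta_+-\zeta_-|\asymp\eps$.

If $0$ is interior to $Q$, then $Q$ contains the disc of radius $|\lambda_*|$ about $0$, and the line is tangent to that disc. So $|\lambda_*|=\cos\eps$, and $\lambda_*$ is the midpoint of $[\zeta_-,\zeta_+]$. If $0$ is not interior to $Q$, then $\lambda_*$ is the point of $Q$ nearest to $0$. So $|\lambda_*|\le1-c$, and hence $\eps\ge c$. This proves (iii). Since $m$ is Lipschitz, it also gives $m\le C\eps^2$. In both cases $|\lambda_*-\zeta_\pm|\ge c\eps$.

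It remains to estimate $m(\zeta_\pm)$. We may assume that $\eps^2\ge M\eta$ with $M$ a large constant, since otherwise $m=O(\eta)$ on $\T$.

On $\T$, $m$ is the supremum of the functions $(|\psi|^2-1)_+$, $\psi\in B_{X^*}$. Each $|\psi(e^{it})|^2-1$ has the form $A\cos(t-t_0)-B$ with $0\le A\le C$ and $A-B\le C\eps^2$. Where it is nonnegative, its derivative is therefore $O(\eps)$. So $m$ is $C\eps$-Lipschitz on $\T$.

Let $\rho$ be given by Lemma~\ref{lem:measure} at $\lambda_*$. Then $\int(|\phi|^2-1)\,d\rho=O(\eta)$. Since $|\phi|^2-1\le m$, we get $\int\bigl||\phi|^2-1\bigr|\,d\rho=O(\eta)$. By \eqref{eq:roots},
\[
\int\dist(\zeta,\{\zeta_+,\zeta_-\})\,d\rho\le C\eta/\eps .
\]
Moving every point to the nearer endpoint thus gives a measure whose barycentre is within $C\eta/\eps\le C\eps/M$ of $\lambda_*$. Hence each endpoint receives mass at least $c$. Average the inequality $m(\zeta_\pm)\le m(\zeta)+C\eps|\zeta-\zeta_\pm|$ over the points moved to $\zeta_\pm$. The result is $m(\zeta_\pm)=O(\eta)$.
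\end{proof}

\section{Filling an arc}

In this section we assume only that $B_X$ lies in the closed bidisc. We fix a closed arc $\Gamma$ of length $L=2\pi-2\eps$, $0<\eps<\pi$, whose endpoints satisfy $x_{\zeta_\pm}\in B_X$. Note that $|\zeta_+-\zeta_-|\asymp\eps L$. It is essential that the constants below do not depend on $\eps$.

\begin{thm}\label{thm:fill}
Let $\alpha_2(X)<1+\eta$, and assume the following.
\begin{enumerate}
\item[(a)] Some $\phi\in B_{X^*}$ has $|\phi(\zeta_\pm)|=1$ and $\min_\Gamma|\phi|^2\le1-1/K$.
\item[(b)] For all $\psi\in B_{X^*}$ and $\zeta\in\Gamma$,
\[
|\psi(\zeta)|^2-1\le K\min\Bigl\{\eps^2,\ \sum_\pm\bigl(1-|\psi(\zeta_\pm)|^2\bigr)\Bigr\}.
\]
\end{enumerate}
Then $\|x_\zeta\|\le1+C\eta$ for every $\zeta\in\Gamma$.
\end{thm}

\begin{proof}
By (b), every $\psi\in B_{X^*}$ is bounded by $C$ on $\Gamma$, so $|\psi_1|,|\psi_2|\le C/L$. Together with (a) and \eqref{eq:roots}, this gives
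\[
|\phi_1|\asymp|\phi_2|\asymp1/L .
\]
Also $|\phi|\le1$ on $\Gamma$. Let $\delta=\max_\Gamma\|x_\zeta\|^2-1$. We may assume that $\delta>0$ and, after a rotation, that the maximum is attained at $\zeta=1$. Label the endpoints so that
\[
s=|1-\zeta_+|\le\Delta=|1-\zeta_-|\le L .
\]

A functional norming $x_1$ has a local maximum of its modulus on $\T$ at $1$. Up to a unimodular factor it is therefore $\sqrt{1+\delta}\,(t,1-t)$ with $0\le t\le1$. Since
\[
|tz_1+(1-t)z_2|^2=1-ta-(1-t)b-t(1-t)|z_1-z_2|^2,
\]
we obtain
\begin{equation}\label{eq:bump}
a+b+|z_1-z_2|^2\ge c\delta\qquad\text{for all }z\in B_X .
\end{equation}
Taking $z=x_{\zeta_+}$ gives $\delta\le Cs^2$. We shall choose small parameters $\gamma$ and then $\tau$, depending only on $K$. The constants $c,C$ do not depend on them.

\medskip\noindent\emph{Step 1: a pair of $2\times2$ matrices.}
Put $q(\zeta)=(\zeta-1)/s$, so that $|q(\zeta_\pm)|\ge1$. Give the polynomials of degree at most two the Hilbert norm
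\[
\|p\|^2=|p(1)|^2+\sum_\pm|p(\zeta_\pm)/q(\zeta_\pm)|^2 .
\]
Let $\mathcal H$ be the subspace of polynomials $k=k_0+k_1q$ of degree at most one. Then $\|k\|\asymp|k_0|+|k_1|$. We regard functionals on $X$ as such polynomials and put
\[
[\psi,\phi]=\psi_1\phi_2-\psi_2\phi_1=\frac{\psi(\zeta_+)\phi(\zeta_-)-\psi(\zeta_-)\phi(\zeta_+)}{\zeta_--\zeta_+}.
\]
Define
\[
h_1=L\phi_1q+\gamma\zeta=(L\phi_1+\gamma s)q+\gamma,\qquad h_2=L\phi_2q-\gamma,
\]
so that
\begin{equation}\label{eq:relation}
h_1+\zeta h_2=L\phi q .
\end{equation}
For $p$ of degree at most two, let $\tilde p=(p-p(1))/q$ and
\[
\Lambda(p)=p(1)-\beta[\tilde p,\phi],\qquad\beta=\frac{\gamma}{(L\phi_1+\gamma s)\phi_2}=O(\gamma L).
\]
The functional $\Lambda$ vanishes on $h_1$ and $\phi q$, hence also on $\zeta h_2$. Since $|\tilde p(\zeta_\pm)|\le2\|p\|$, the second formula for the bracket gives
\begin{equation}\label{eq:Lnorm}
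\|\Lambda\|\le1+C\gamma/\eps .
\end{equation}
If $p=\psi k$ with $\psi\in B_{X^*}$, then $\tilde p=k_1\psi+k_0s\psi_2$. Both $[\psi,\phi]=\psi(1)\phi_2-\psi_2\phi(1)$ and $s\psi_2\phi_2$ are $O(1/L)$. Hence
\begin{equation}\label{eq:Lval}
|\Lambda(\psi k)-\psi(1)k_0|\le C\gamma\|k\| .
\end{equation}
Let $\mathcal K=\ker\Lambda$, a two-dimensional space. Define $V(\psi)k$ to be the orthogonal projection of $\psi k$ onto $\mathcal K$.

\medskip\noindent\emph{Step 2: $V$ is contractive.}
Let $\psi\in B_{X^*}$, $\|k\|=1$ and $R=|\psi(1)|$. Then
\[
\|V(\psi)k\|^2-1=(R^2-1)|k_0|^2-\sum_\pm\bigl(1-|\psi(\zeta_\pm)|^2\bigr)\Bigl|k_1+\frac{k_0}{q(\zeta_\pm)}\Bigr|^2-\frac{|\Lambda(\psi k)|^2}{\|\Lambda\|^2}.
\]
This is nonpositive if $R\le1$. By (b), it is also nonpositive if $|k_0|$ is below a small constant, because then $|k_1|-|k_0|\ge c$.

In the remaining case, \eqref{eq:Lval} gives $|\Lambda(\psi k)|\ge(1-C\gamma)R|k_0|$. For small $\gamma$, \eqref{eq:Lnorm} and (b) give
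\[
\frac{\|\Lambda\|^2}{(1-C\gamma)^2}\le1+\frac{C\gamma}{\eps^2}\le1+\frac1{K\eps^2}\le\frac{R^2}{R^2-1}.
\]
So the last term cancels the first, and $V$ is contractive.

\medskip\noindent\emph{Step 3: the dilation.}
We have $V(e_1^*)h_1=h_1$, $V(e_2^*)h_2=\zeta h_2$ and $V(\phi)q=\phi q$. These vectors have the same norms as $h_1$, $h_2$ and $q$ respectively, and these norms are bounded by $C$. Apply Lemma~\ref{lem:dil} and put
\[
u=J1,\qquad g=Jq,\qquad v=J\zeta=u+sg .
\]
By \eqref{eq:basic} and \eqref{eq:relation}, the vector
\[
z_1Jh_1+z_2Jh_2-L\phi(z)g=\gamma(z_1v-z_2u)
\]
has norm $O(\sqrt\eta)$. Using \eqref{eq:basic} again, the nonnegative function
\[
\mathcal D=|z_1v-z_2u|^2+a|Jh_1|^2+b|Jh_2|^2+(1-|\phi(z)|^2)|g|^2
\]
satisfies $\int\mathcal D\le C\eta/\gamma^2$.

Put $N=|u|^2+|g|^2$, so that $\int N\le C$. Call a point of $\Omega$ \emph{good} if $\mathcal D\le\tau^2\delta N$ there. We claim that, when $\gamma$ and $\tau/\gamma$ are small, every good point satisfies
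\begin{equation}\label{eq:good}
|v-\zeta_+u|\,|v-\zeta_-u|\le C(\tau/\gamma)\,s\Delta N .
\end{equation}

\medskip\noindent\emph{Step 4: proof of the claim.}
Fix a good point. By homogeneity we may assume $N=1$ there. Since $L|\phi_i|\asymp1$, there is a constant $M$, depending only on $K$, such that $|g|>M\gamma|u|$ implies $|Jh_1|,|Jh_2|\ge c|g|$.

Suppose first that $|g|\le M\gamma|u|$. We show that this is impossible. We have $|u|\ge\frac12$ and
\begin{equation}\label{eq:close}
|z_1-z_2|\le2\tau\sqrt\delta+2s|g|\le C\gamma s .
\end{equation}
This implies
\begin{equation}\label{eq:inside}
|\phi(z)|\le1-cs^2,
\end{equation}
as we check in two cases.

If $L\le\pi$, then $\Delta\ge cL$, and \eqref{eq:roots} gives $|\phi(1)|\le1-cs/L$. So
\[
|\phi(z)|\le|\phi(1)|+|\phi_2||z_1-z_2|\le1-(c-C\gamma)s/L,
\]
which gives \eqref{eq:inside}.

If $L>\pi$, then $\Gamma$ contains two antipodal points, so $|\phi_1|^2+|\phi_2|^2\le1$. This settles the case $|z_1|,|z_2|\le\frac12$. Otherwise we may assume by symmetry that $|z_1|\ge\max\{|z_2|,\frac12\}$, and write $z=z_1(1,r\zeta)$ with $0\le r\le1$ and $\zeta\in\T$. By \eqref{eq:close}, $r\ge\frac12$ and $|\zeta-1|\le s/2$. Hence $\zeta\in\Gamma$, and $|\phi(\zeta)|\le1-cs^2$ by \eqref{eq:roots}. Now \eqref{eq:inside} follows from $|\phi(z)|\le r|\phi(\zeta)|+(1-r)|\phi_1|$.

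The last term of $\mathcal D$ and \eqref{eq:inside} give $s|g|\le C\tau\sqrt\delta$, and so $|g|\le C\tau$. Thus $|Jh_1|,|Jh_2|\ge\gamma/4$, and $a+b\le C(\tau/\gamma)^2\delta$. By \eqref{eq:close}, also $|z_1-z_2|^2\le C\tau^2\delta$. This contradicts \eqref{eq:bump}.

Therefore $|g|>M\gamma|u|$, and $|g|$, $|Jh_1|$, $|Jh_2|$ are all at least $c\gamma$. With $\sigma=\tau s/\gamma$, the numbers $a$, $b$ and $1-|\phi(z)|^2$ are then $O(\sigma^2)$. So $z$ is within $O(\sigma^2)$ of a unimodular multiple of some $x_\zeta$, and $1-|\phi(\zeta)|^2=O(\sigma^2/L)$. By \eqref{eq:roots},
\[
|\zeta-\zeta_+|\,|\zeta-\zeta_-|=O(\sigma^2),
\]
so $\zeta$ is within $O(\sigma)$ of an endpoint. The first term of $\mathcal D$ gives $|v-\zeta u|=O(\sigma)$. Hence one of the two factors in \eqref{eq:good} is $O(\sigma)$. At every point of $\Omega$ we have
\begin{equation}\label{eq:crude}
|v-\zeta_+u|\le2s\sqrt N,\qquad|v-\zeta_-u|\le2\Delta\sqrt N .
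\end{equation}
This bounds the other factor by $2\Delta$ and proves the claim.

\medskip\noindent\emph{Step 5: conclusion.}
Since $J$ is an isometry,
\[
|\langle v-\zeta_+u,\,v-\zeta_-u\rangle|=|\langle\zeta-\zeta_+,\,\zeta-\zeta_-\rangle_{\mathcal H}|=s\Delta .
\]
The sum of $N$ over the points that are not good is at most $C\eta/(\gamma^2\tau^2\delta)$. Use \eqref{eq:good} at the good points and \eqref{eq:crude} at the others, and divide by $s\Delta$. We get
\[
1\le\frac{C\tau}{\gamma}+\frac{C\eta}{\gamma^2\tau^2\delta}.
\]
With $\tau/\gamma$ small, this gives $\delta=O(\eta)$.
\end{proof}

The next lemma gives two ways of checking hypothesis (b).

\begin{lem}\label{lem:b}
Hypothesis \textup{(b)} holds, with a constant depending only on $K$, in each of the following cases.
\begin{enumerate}
\item[(i)] $\eps\ge1/K$, and $x_{\zeta_0}\in B_X$ for some $\zeta_0\in\Gamma$ with $|\zeta_0-\zeta_\pm|\ge L/K$.
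\item[(ii)] $X$ is in standard position, $\eps\le\pi/3$, and $m(\lambda)=0$ for $|\lambda|\le\cos\eps$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Write $\zeta\in\Gamma$ in barycentric coordinates $t_+,t_-,t_0$ with respect to $\zeta_+,\zeta_-,\zeta_0$. Then $t_0\ge0$. The area of a triangle inscribed in $\T$ is a quarter of the product of its sides, so
\[
|t_\pm|=\frac{|\zeta-\zeta_\mp|\,|\zeta-\zeta_0|}{|\zeta_+-\zeta_-|\,|\zeta_\pm-\zeta_0|}\le C .
\]
The function $\lambda\mapsto H_\lambda(\psi)-1$ is affine and nonpositive at the three vertices. Hence
\[
|\psi(\zeta)|^2-1\le C\sum_\pm(1-|\psi(\zeta_\pm)|^2)\le2C .
\]
This suffices because $\eps\ge1/K$.

(ii) The bound $C\eps^2$ holds because $m$ is Lipschitz. Suppose that $|\psi|>1$ somewhere on $\Gamma$. The hypothesis on $m$ lets us write
\[
|\psi(e^{it})|^2-1=A(\cos(t-t_0)-\cos\omega),\qquad A>0,\quad0<\omega\le\eps .
\]
The arc $|t-t_0|<\omega$ omits $\zeta_\pm$, so it lies in $\Gamma$. One endpoint of $\Gamma$ is then at angular distance at least $\min\{\pi-\eps,\omega+2\eps\}\ge2\omega$ from $t_0$. At that endpoint,
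\[
1-|\psi|^2\ge A(\cos\omega-\cos2\omega)\ge A(1-\cos\omega)=\max_\T|\psi|^2-1 .\qedhere
\]
\end{proof}

\section{The main theorem}

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that every two-dimensional complex normed space $X$ satisfies
\[
\alpha_2(X)\le\alpha(X)\le d(X,\mathcal E)\le\alpha_2(X)^C .
\]
\end{thm}

\begin{proof}
The first inequality is trivial, and the second holds because $\alpha=1$ on $\mathcal E$. If the third fails for every $C$, there are spaces $X_n$ with
\[
\alpha_2(X_n)<1+\eta_n,\qquad\text{where}\quad(1+\eta_n)^n=d(X_n,\mathcal E)\le2 .
\]
We show that $d(X_n,\mathcal E)\le1+O(\eta_n)$ along a subsequence, which is a contradiction.

Both $\alpha_2$ and $d(\cdot,\mathcal E)$ are invariant under duality, so we may pass to the subsequence and coordinates of Proposition~\ref{prop:coords}. We drop the index $n$, and all constants are now independent of it. We shall change the norm three times, each time by a factor $1+O(\eta)$. This changes $\alpha_2$ and $d(\cdot,\mathcal E)$ by factors of the same order, so we need only multiply $\eta$ by a constant.

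By Lemma~\ref{lem:three}, $X$ has a triangle after a first truncation. By Lemma~\ref{lem:error}, a second truncation gives \eqref{eq:error}. Apply Proposition~\ref{prop:arc}. If $m=O(\eta)$ on $\T$, then $d(X,\ell_\infty^2)\le1+O(\eta)$ and we are done.

Otherwise we have $\phi$, $\Gamma$, $\eps$ and $\zeta_\pm$ as in that proposition. Replace $B_X$ by the absolutely convex hull of $B_X\cup\{x_{\zeta_+},x_{\zeta_-}\}$. This changes the norm by a factor $1+O(\eta)$ and can only decrease $m$. The functionals $e_1^*$, $e_2^*$ and $\phi$ remain in $B_{X^*}$.

The three vertices of the triangle lie on $\Gamma$. Let $\zeta_0$ be the middle one. Then $x_{\zeta_0}\in B_X$ and $|\zeta_0-\zeta_\pm|\ge c$. By \eqref{eq:roots},
\begin{equation}\label{eq:slack}
|\phi(x_{\zeta_0})|^2\le1-c .
\end{equation}
So hypothesis (a) of Theorem~\ref{thm:fill} holds. Hypothesis (b) follows from Proposition~\ref{prop:arc}(iii) and Lemma~\ref{lem:b}. Therefore
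\begin{equation}\label{eq:primal}
\|x_\zeta\|\le1+O(\eta),\qquad\zeta\in\Gamma .
\end{equation}

Next we apply Theorem~\ref{thm:fill} to $X^*$, in the coordinates $\psi\mapsto(\psi(\zeta_-),\psi(\zeta_+))$. Its unit ball lies in the closed bidisc because $x_{\zeta_\pm}\in B_X$. By Lemma~\ref{lem:dual}(i), $\Gamma^*$ is an arc of length $2\eps$ whose endpoints $e_1^*,e_2^*$ belong to $B_{X^*}$. The complementary arc has length $2\pi-2\eps\ge c$.

The vector $x_{\zeta_0}\in B_X$, viewed as a functional on $X^*$, has modulus one at both endpoints of $\Gamma^*$. Since $\phi\in\Gamma^*$, \eqref{eq:slack} gives hypothesis (a). We have $|\phi_1|,|\phi_2|\ge c$, so \eqref{eq:param} shows that $\phi$ is at distance at least $c\eps$ from both endpoints of $\Gamma^*$. As $\phi\in B_{X^*}$, Lemma~\ref{lem:b}(i) gives hypothesis (b). Therefore
\begin{equation}\label{eq:dual}
\|\psi\|_{X^*}\le1+O(\eta),\qquad\psi\in\Gamma^* .
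\end{equation}

Let $B$ be the ball in Lemma~\ref{lem:dual}(ii). By \eqref{eq:primal}, $B\subset(1+O(\eta))B_X$. By \eqref{eq:dual}, $B_X\subset(1+O(\eta))B$. Hence $d(X,E_\eps)\le1+O(\eta)$.
\end{proof}

Since $\mathcal E$ is compact, the theorem has the following qualitative consequence.

\begin{cor}
A two-dimensional complex normed space $X$ has a unique operator space structure if and only if it is isometric to some $E_\theta$, $0\le\theta\le\pi$. Otherwise some contractive linear map $\MIN(X)\to\mathcal M_2$ is not $2$-contractive.
\end{cor}

We now return to subspaces of $\ell_\infty^n$.

\begin{cor}\label{cor:n}
There is an absolute constant $c>0$ such that every two-dimensional subspace $X$ of $\ell_\infty^n$ satisfies
\[
cn^{-2}\log d(X,\ell_\infty^2)\le\log\alpha_2(X)\le\log\alpha(X)\le\log d(X,\ell_\infty^2).
\]
The order $n^{-2}$ cannot be improved.
\end{cor}

\begin{proof}
Only the first inequality needs proof. Choose $\theta$ with $\delta=\log d(X,E_\theta)\le C\log\alpha_2(X)$. We claim that $\theta\le Cn\sqrt\delta$. We may assume that $\theta>0$ and $e^{-\delta}>\frac12$.

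There are $\psi^1,\dots,\psi^n\in B_{E_\theta^*}$ with $\max_j|\psi^j(f)|\ge e^{-\delta}\|f\|$ for all $f\in E_\theta$. The functions $f_t=(1+e^{-it}\zeta)/2$, $|t|\le\theta$, have norm one. Each $\psi^j$ has modulus at most one on the functions $1$ and $\zeta$, so
\[
|\psi^j(f_t)|\le\max\bigl\{\tfrac12,\,|\cos\tfrac{t-t_j}2|\bigr\}
\]
for some $t_j$. Thus each $j$ accounts for a set of values of $t$ of measure at most $C\sqrt\delta$, which proves the claim. By \eqref{eq:near},
\[
\log d(X,\ell_\infty^2)\le\delta+C\theta^2\le Cn^2\delta .
\]

For sharpness, let $X_n\subset\ell_\infty^n$ be the span of $1$ and $\zeta$ on the $n$-th roots of unity. Then $\alpha(X_n)\le d(X_n,\ell_1^2)\le1/\cos(\pi/2n)$, while $d(X_n,\ell_\infty^2)\to d(\ell_1^2,\ell_\infty^2)>1$.
\end{proof}

\begin{cor}
There is an absolute constant $c>0$ such that, for $0<r,s\le1$ with $r+s>1$,
\[
c\,(r+s-1)\le\alpha_2(E_{r,s})-1\le\alpha(E_{r,s})-1\le r+s-1 .
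\]
\end{cor}

\begin{proof}
Clearly $d=d(E_{r,s},\ell_\infty^2)\le r+s$. By Corollary~\ref{cor:n} it suffices to show that $d\ge1+(r+s-1)/3$. We use the standard estimate for projections onto hyperplanes, as in \cite{BC}.

The space $E_{r,s}$ is the kernel of $f=(r,s,-1)$ in $\ell_\infty^3$. Since $\ell_\infty^2$ is injective, there is a projection onto this kernel of norm at most $d$. It has the form $x\mapsto x-f(x)y$ with $f(y)=1$, so $|y_i|\ge1/3$ for some $i$. The $i$-th row of its matrix has $\ell_1$-norm at least
\[
1+|y_i|(r+s+1-2|f_i|)\ge1+(r+s-1)/3 .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFJS} A. Arias, T. Figiel, W. B. Johnson and G. Schechtman, \emph{Banach spaces with the $2$-summing property}, Trans. Amer. Math. Soc. \textbf{347} (1995), 3835--3857.

\bibitem{BM} B. Bagchi and G. Misra, \emph{Contractive homomorphisms and tensor product norms}, Integral Equations Operator Theory \textbf{21} (1995), 255--269.

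\bibitem{BC} J. Blatter and E. W. Cheney, \emph{Minimal projections on hyperplanes in sequence spaces}, Ann. Mat. Pura Appl. \textbf{101} (1974), 215--227.

\bibitem{GMMR} R. Gupta, A. Mal, G. Misra and S. K. Ray, \emph{A two-dimensional subspace of $\ell_\infty^3$ has a unique operator space structure if and only if it is isometric to $\ell_\infty^2$}, arXiv:2610.26738.

\bibitem{MPV} G. Misra, A. Pal and C. Varughese, \emph{Contractivity and complete contractivity for finite dimensional Banach spaces}, arXiv:1604.01872.

\bibitem{P92} V. I. Paulsen, \emph{Representations of function algebras, abstract operator spaces, and Banach space geometry}, J. Funct. Anal. \textbf{109} (1992), 113--129.

\bibitem{P96} V. I. Paulsen, \emph{The maximal operator space of a normed space}, Proc. Edinburgh Math. Soc. \textbf{39} (1996), 309--323.

\bibitem{P02} V. I. Paulsen, \emph{Completely Bounded Maps and Operator Algebras}, Cambridge University Press, 2002.

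\bibitem{Pisier} G. Pisier, \emph{Introduction to Operator Space Theory}, Cambridge University Press, 2003.

\bibitem{Ray} S. K. Ray, \emph{Unique operator space structures on a family of two dimensional Banach spaces}, arXiv:2610.04608.

\end{thebibliography}

\end{document}
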